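\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\qed}{\hfill$\blacksquare$}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}\hspace{3mm}}{\qed\par\medskip}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eqlaw}{\stackrel{d}{=}}

\begin{document}
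\title{A necessary and sufficient condition for dynamic Bessel bridges,
and their construction in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a Brownian motion in $\bbR^d$ run on a deterministic clock $V$,
let $\tau$ be its exit time from a domain $D$, and let $B$ be an independent
Brownian motion. We ask when an adapted process of finite variation can be
added to $B$ so that the sum $X$ is Brownian in its own filtration and leaves
$D$ at time $V(\tau)$ through the point $Z_\tau$. For every domain with
non-polar complement we prove that this is possible if and only if
$V(t)\ge t$ for all $t$ and $(V(t)-t)^{-1/2}$ is locally integrable. In that
case $X$ is obtained as the unique strong solution of an explicit equation.
When $D$ is a half-line, $X$ is the dynamic Bessel bridge of Campi, \c{C}etin
and Danilova, who constructed it assuming that $V(t)>t$ for all $t>0$ and
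that $(V(t)-t)^{-2}$ is integrable near $0$. The proof concatenates ordinary
bridges and controls their drifts by an $L^1$ estimate whose constant depends
only on $d$.
\end{abstract}

\section{Introduction}

We study the problem of steering a Brownian motion, without changing its law,
so that it leaves a domain at a time and a place dictated by an independent
signal. Let $D\subset\bbR^d$ be open and connected, and let $x_0\in D$. The
signal is $Z_t=\beta_{V(t)}$, where $\beta$ is a Brownian motion issued from
$x_0$ and $V$ is a deterministic clock. The basic example is
$Z_t=x_0+\int_0^t\sigma(s)\,dW_s$, for which $V(t)=\int_0^t\sigma^2(s)\,ds$.
Write $\tau$ for the exit time of $Z$ from $D$, and let $B$ be a Brownian
motion independent of $Z$. We look for an adapted process $A$ of finite
variation such that $X=x_0+B+A$ meets two requirements:
\begin{enumerate}
\item $X$ first leaves $D$ at time $V(\tau)$, and does so at the point $Z_\tau$;
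\item the law of $X$ is that of a Brownian motion.
\end{enumerate}
We call such an $X$ a \emph{dynamic bridge}.

For $D=(0,\infty)$ and $x_0=1$ this problem was posed by Campi, \c{C}etin and
Danilova \cite{ccd}, who named its solution the dynamic Bessel bridge of
dimension $3$. They found the drift, and proved that it works provided that
\begin{equation}\label{old}
V(t)>t\ \text{ for all }t>0
\qquad\text{and}\qquad
\int_0^\eps\frac{dt}{(V(t)-t)^2}<\infty\ \text{ for some }\eps>0 .
\end{equation}
In the other direction they observed that $V(t)\ge t$ is necessary and,
following F\"ollmer, Wu and Yor \cite{fwy}, that equality cannot hold
throughout an interval.

The question comes from insider trading with default risk. There $Z$ is the
value of a firm as seen by an insider, $B$ is the demand of the noise traders,
$A$ is the insider's position, and the second requirement says that her trades
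go unnoticed. An insider who knows the default time at the outset is treated
in \cite{cc}, and one who watches $Z$ in \cite{ccdfs}. For this application
(\ref{old}) is a serious restriction, because it fails whenever $\sigma$ is
bounded near $0$. In particular it excludes every signal of constant
volatility.

We determine exactly which clocks are admissible. If the complement of $D$ is
not polar, a dynamic bridge exists if and only if
\begin{equation}\label{new}
V(t)\ge t\qquad\text{and}\qquad
\int_0^t\frac{ds}{\sqrt{V(s)-s}}<\infty\qquad\text{for all }t>0 .
\end{equation}
This improves the main theorem of \cite{ccd} in three respects. First, the
exponent $2$ is lowered to $1/2$, and $V(t)-t$ may vanish at positive times,
even at uncountably many. Second, the condition is necessary for the existence
of any dynamic bridge, with no assumption on the form or the moments of $A$.
Third, the half-line is replaced by an arbitrary domain in any dimension, with
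no regularity of the boundary, and the exit position is matched together with
the exit time. When the complement of $D$ has positive measure we also show
that our drift minimises every convex cost among the integrable drifts of
dynamic bridges.

Bridges towards a gradually revealed target have mostly been studied with a
fixed horizon and without killing. The Gaussian case appears in
\cite{bp,fwy,dan}. One-dimensional diffusions, which we do not consider here,
are treated in \cite{ccdspa} for clocks with $V(t)>t$ on $[0,1)$. The book
\cite{cdbook} gives an account of the subject. For targets known in advance we
refer to \cite{cdsde} and to the recent work of Acciaio and \c{C}etin
\cite{ac}, which relates bridges of killed one-dimensional diffusions to
Schr\"odinger's problem. To our knowledge (\ref{old}) has remained the best
available hypothesis for the dynamic Bessel bridge. In \cite{ccd,ccdspa} one
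first solves the equation for $X$ and then identifies its law by nonlinear
filtering. We proceed in the opposite order. For a piecewise constant clock a
process with the right law is obtained by concatenating ordinary bridges, and
we then pass to the limit, in the spirit of the concatenated measures of
Brunick and Shreve \cite{bs}. The exponent $1/2$ has a precedent in the
criterion of Jeulin and Yor \cite{jy} for a Brownian martingale to remain a
semimartingale when the terminal value of the Brownian motion is revealed.

Section \ref{s:main} states the main result, Theorem \ref{th:main}, and proves
that its assumption is necessary. The construction is carried out in Section
\ref{s:proof}. It rests on an estimate for the drift which is established in
Section \ref{s:est}. Two facts about killed Brownian motion are proved in the
Appendix.

\section{Formulation of the main result}\label{s:main}

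Let $V:\bbR_+\to\bbR_+$ be continuous and nondecreasing, with $V(0)=0$ and
$V(\infty)=\infty$, and put
\[
\delta(t):=V(t)-t .
\]
We work on a space $(\Omega,\cH,\bbH=(\cH_t)_{t\ge0},\bbP)$ under the usual
conditions. It carries a $d$-dimensional $\bbH$-Brownian motion $B$ with
$B_0=0$ and a continuous $\bbH$-local martingale $Z$ with
\[
Z_0=x_0,\qquad \langle Z^i,Z^j\rangle=\chf_{[i=j]}V,\qquad
\langle Z^i,B^j\rangle=0 .
\]
By L\'evy's theorem, $Z_t=\beta_{V(t)}$ for a Brownian motion $\beta$
independent of $B$, and the increments of $(B,Z)$ after time $t$ are
independent of $\cH_t$. The natural filtration of $\beta$ is denoted by
$(\cF_t)$.

For a path $w$ we write $w_I$ for its restriction to an interval $I$, and
$T(w):=\inf\{t>0:w_t\notin D\}$. Put $T:=T(\beta)$ and $\tau:=T(Z)$. Then
$T=V(\tau)$ and $[\tau>t]=[T>V(t)]$.

\begin{definition}
A dynamic bridge is a process $X=x_0+B+A$, where $A$ is continuous,
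$\bbH$-adapted, null at $0$ and of finite variation on compact intervals, such
that $X$ is a Brownian motion in its own filtration, $T(X)=V(\tau)$, and
$X_{V(\tau)}=Z_\tau$ on $[\tau<\infty]$, almost surely.
\end{definition}

\begin{assumption}\label{a:V}
For every $t>0$,
\begin{enumerate}
\item $\delta(t)\ge0$;
\item $\int_0^t\delta(s)^{-1/2}\,ds<\infty$, with the convention $0^{-1/2}=\infty$.
\end{enumerate}
\end{assumption}

To write down the drift we need some classical facts, for which see Chapter 2
of \cite{ps}. Let $p(t,x,z)$ be the Gaussian transition density and $\bbP_x$
the law of Brownian motion issued from $x$. Hunt's formula
\begin{equation}\label{hunt}
q(t,x,z):=p(t,x,z)-\bbE_x\left[p(t-T,\beta_T,z);\,T<t\right],
\qquad t>0,\quad x,z\in\bbR^d,
\end{equation}
defines a function which is symmetric in $(x,z)$. On
$(0,\infty)\times D\times D$ it is the transition density of Brownian motion
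killed on leaving $D$, and it is smooth, strictly positive and solves the heat
equation. A point $y\in D^c$ is \emph{regular} if $\bbP_y[T=0]=1$. The other
points of $D^c$ form a polar set, and polar sets have Lebesgue measure zero.

We record the state of the stopped process by the continuous process
\[
\zeta_u:=(u\wedge T,\beta_{u\wedge T}),\qquad\text{so that}\qquad
\zeta_{V(t)}=(V(t\wedge\tau),Z_{t\wedge\tau}).
\]
A generic value of $\zeta_u$ is written $\xi=(\theta,z)$, and $\mu_u$ is the
law of $\zeta_u$. Under $\bbP_{t,x}$ the process $\beta$ starts from $x\in D$
at time $t$, and $T$ is its first exit time after $t$. For $0<t<\theta$ and
$x\in D$ put
\[
h(t,x;\theta,z):=\frac{q(\theta-t,x,z)}{q(\theta,x_0,z)}\qquad\text{if }z\in D .
\]
If $z\in\partial D$, let $h(t,x;\theta,z)$ be the density of the law of
$(T,\beta_T)$ under $\bbP_{t,x}$ with respect to its law under $\bbP$, in the
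version provided by Lemma \ref{l:kernel}. In both cases $h(\cdot,\cdot;\xi)$
is strictly positive on $(0,\theta)\times D$ and is \emph{caloric} there,
meaning that it is a smooth solution of $\partial_th+\frac12\Delta h=0$. By
construction,
\begin{equation}\label{dens}
\bbP_{t,x}[\zeta_u\in d\xi]=\chf_{[\theta>t]}\,h(t,x;\xi)\,\mu_u(d\xi),
\qquad 0<t<u,\quad x\in D .
\end{equation}
Finally, let
\[
b(t,x;\xi):=\nabla_x\log h(t,x;\xi)\quad\text{if }0<t<\theta\text{ and }x\in D,
\qquad b(t,x;\xi):=0\quad\text{otherwise}.
\]
Whenever we speak of a solution of an integral equation, the integral is
required to converge absolutely.

\begin{theorem}\label{th:main}
Let $D\subset\bbR^d$ be any connected open set and let $x_0\in D$.

\smallskip\noindent
{\rm a)} Under Assumption \ref{a:V} the equation
\begin{equation}\label{sde}
X_t=x_0+B_t+\int_0^t b(s,X_s;\zeta_{V(s)})\,ds
\end{equation}
has a strong solution $X$, and every solution, adapted or not, is
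indistinguishable from it. Moreover:
\begin{itemize}
\item[i)] $X$ is a Brownian motion in its own filtration;
\item[ii)] $T(X)=V(\tau)$, and $X_{V(\tau)}=Z_\tau$ on $[\tau<\infty]$;
\item[iii)] for every $t\ge0$,
\begin{equation}\label{law}
\big(X_{[0,t]},\zeta_{[V(t),\infty)}\big)\eqlaw
\big(\beta_{[0,t]},\zeta_{[V(t),\infty)}\big);
\end{equation}
\item[iv)] for a constant $C$ depending only on $d$,
\[
\bbE\int_0^t|b(s,X_s;\zeta_{V(s)})|\,ds\le
C\left(1+t+\int_0^t\frac{ds}{\sqrt{V(s)-s}}\right).
\]
\end{itemize}
{\rm b)} Conversely, if $D^c$ is not polar and a dynamic bridge exists, then
Assumption \ref{a:V} holds.
\end{theorem}

If $D^c$ is polar, then $\tau=\infty$ and $x_0+B$ is a dynamic bridge for
every $V$. The theorem therefore settles the existence problem for all
domains.

For $D=(0,\infty)$ and $x_0=1$ we have $q(t,x,z)=p(t,x,z)-p(t,x,-z)$ and
$h(t,x;\theta,0)=\ell(\theta-t,x)/\ell(\theta,1)$, where
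$\ell(t,x)=x(2\pi t^3)^{-1/2}e^{-x^2/(2t)}$. Thus (\ref{sde}) is the equation
of \cite{ccd}, and Theorem 2.1 of that paper takes the following final form.

\begin{corollary}
Let $D=(0,\infty)$ and $x_0=1$. A dynamic bridge exists if and only if
Assumption \ref{a:V} holds. In that case one is given by the unique strong
solution of
\[
X_t=1+B_t+\int_0^{\tau\wedge t}\frac{q_x}{q}(V(s)-s,X_s,Z_s)\,ds
+\int_{\tau\wedge t}^{V(\tau)\wedge t}
\left\{\frac1{X_s}-\frac{X_s}{V(\tau)-s}\right\}ds .
\]
\end{corollary}

\begin{remark}\rm
For $V(t)=t+ct^a$ with $a,c>0$, a dynamic bridge exists exactly when $a<2$,
whereas (\ref{old}) requires $a<1/2$. So every constant volatility $\sigma>1$
is admissible. On the other hand $V(t)=t+t^2$ is not, although $V(t)>t$ for
all $t>0$.

Next, let $F\subset\bbR_+$ be a compact null set containing $0$ whose bounded
gaps have lengths $l_i$, and let $V(t)=t+\frac12\mathrm{dist}(t,F)$. A dynamic
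bridge exists exactly when $\sum_i\sqrt{l_i}<\infty$. This allows $F$ to be a
Cantor set.
\end{remark}

Part a) is proved in the next section. The rest of this section justifies
Assumption \ref{a:V} by proving part b). The idea is that the two requirements
on $X$ confine a certain semimartingale to a window of width
$\sqrt{\delta(t)}$, and that such confinement costs total variation at the
rate $\delta(t)^{-1/2}$.

\medskip
\begin{proof}[Proof of Theorem \ref{th:main} b)]
Let $X$ be a dynamic bridge. As $D^c$ is not polar, it contains a regular
point $y$. By (\ref{hunt}) we have $q(v,y,\cdot)=0$, so the symmetry of $q$
gives
\begin{equation}\label{reg}
p(v,z,y)=\bbE_z\left[p(v-T,\beta_T,y);\,T<v\right],\qquad v>0,\quad z\in D .
\end{equation}

\emph{Step 1: $\delta\ge0$.} Here we argue as in \cite{ccd}. Since $T=T(X)$,
the event $[T\le t]$ belongs to $\cH_t$. Suppose that $V(t)<t$. On the event
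$[\tau>t]$, which has positive probability,
\[
\bbP[T\le t\,|\,\cH_t]=\bbP_{Z_t}[T\le t-V(t)].
\]
The right-hand side is positive by (\ref{reg}), and it is less than $1$
because $D$ is open. This is a contradiction.

\emph{Step 2: confinement.} Fix $s\ge0$, $v>0$ and a bounded Borel function
$\Gamma\ge0$ of $X_{[0,s]}$. Put
\[
\Phi:=\chf_{[V(s)<T<V(s)+v]}\;p(V(s)+v-T,\beta_T,y).
\]
We compute $\bbE[\Gamma\Phi]$ in two ways by means of (\ref{reg}). First we
condition on $\cH_s$. Then we note that $(T,\beta_T)$ is also the exit time
and position of the Brownian motion $X$, and condition on $X_{[0,V(s)]}$,
which determines $\Gamma$ by Step 1. The result is
\begin{equation}\label{twoways}
\bbE\left[\Gamma\,p(v,Z_s,y);\,T>V(s)\right]
=\bbE\left[\Gamma\,p(v,X_{V(s)},y);\,T>V(s)\right].
\end{equation}
Since $v$ is arbitrary, uniqueness of Laplace transforms shows that
$(X_s,|Z_s-y|)$ and $(X_s,|X_{V(s)}-y|)$ have the same law on $[T>V(s)]$.
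Define
\[
Y_s:=|Z_s-y|-|X_s-y| .
\]
Fix $t>0$, and let $c:=\frac12\bbP[T>V(t)]>0$ and $K:=\sqrt{d/c}$. By
Chebyshev's inequality, for all $s\le t$,
\begin{equation}\label{window}
\bbP\big[|Y_s|\le K\sqrt{\delta(s)}\big]\ge
\bbP\big[T>V(s),\ |X_{V(s)}-X_s|\le K\sqrt{\delta(s)}\big]\ge c .
\end{equation}

\emph{Step 3: the cost of confinement.} The process $Y$ is a continuous
$\bbH$-semimartingale. This follows from Tanaka's formula if $d=1$, and from
It\^o's formula if $d\ge2$, since neither $X$ nor $Z$ then visits $y$. Write
its canonical decomposition as $Y=N+J$, where $J$ has finite variation. The
martingale $N$ is a difference of integrals of unit vectors against $Z$ and
$B$, so that $\langle N\rangle_s=V(s)+s$.

Let $\varphi_v$ be the centred normal density on $\bbR$ with variance $v$, and
let $\Psi(v,a):=\int|a+r|\,\varphi_v(r)\,dr$. Then
\[
\Psi_v=\tfrac12\Psi_{aa}=\varphi_v(a),\qquad|\Psi_a|\le1,\qquad
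0\le\Psi(v,a)\le|a|+\sqrt v .
\]
For $\eps\in(0,1]$ put $v_\eps(s):=\eps+\delta(s)/2$. It\^o's formula gives
\[
d\Psi(v_\eps(s),Y_s)=\Psi_a(v_\eps(s),Y_s)\,dY_s
+\varphi_{v_\eps(s)}(Y_s)\left(\tfrac32\,dV(s)+\tfrac12\,ds\right).
\]
Consequently
\[
I_\eps:=\frac12\int_0^t\varphi_{v_\eps(s)}(Y_s)\,ds
\le\sqrt{v_1(t)}+|Y_t|+\int_0^t|dJ_s|
+\left|\int_0^t\Psi_a(v_\eps(s),Y_s)\,dN_s\right| .
\]
We finish with the device behind Jeulin's lemma \cite{jeu}. Choose $L$ so
large that the event $\Omega_L:=[\,|Y_t|+\int_0^t|dJ_s|\le L]$ has probability
at least $1-c/2$. Then
\[
\bbE[I_\eps;\Omega_L]\le\sqrt{v_1(t)}+L+\sqrt{V(t)+t}.
\]
On $[\,|Y_s|\le K\sqrt{\delta(s)}]$ we have
$\varphi_{v_\eps(s)}(Y_s)\ge e^{-K^2}(2\pi v_\eps(s))^{-1/2}$. By
(\ref{window}), this event meets $\Omega_L$ in a set of probability at least
$c/2$. Hence
\[
\bbE[I_\eps;\Omega_L]\ge\frac{c\,e^{-K^2}}{4\sqrt{2\pi}}
\int_0^t\frac{ds}{\sqrt{\eps+\delta(s)/2}} .
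\]
Letting $\eps\downarrow0$ we obtain $\int_0^t\delta(s)^{-1/2}ds<\infty$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Assumption \ref{a:V} is in force throughout this section. In particular
$\delta(s)>0$ for almost every $s$. We first prove uniqueness, then construct
a weak solution satisfying (\ref{law}), and finally combine the two.

For fixed paths of $B$ and $Z$, (\ref{sde}) is a deterministic integral
equation. Call a solution $X$ on $[0,t]$ \emph{proper} if, for every $s\le t$
with $s<T$,
\[
X_s\in D,\qquad\text{and}\qquad X_s=Z_s\ \text{ whenever }\ \delta(s)=0 .
\]
Since $V(t)\ge t$, both the equation on $[0,t]$ and properness are Borel
conditions on $(X,B,Z)_{[0,t]}$. The next proof uses a local version of the
monotonicity argument of \cite[Lemma 3.1]{ccd}.

\begin{lemma}\label{l:uniq}
Fix the paths of $B$ and $Z$. If (\ref{sde}) has a proper solution $X$ on
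$[0,t]$, then it has no other solution on $[0,t]$.
\end{lemma}
\begin{proof}
Let $X'$ be a solution and $\rho:=\sup\{s\le t:X'=X\text{ on }[0,s]\}$.
Suppose that $\rho<t$. We reach a contradiction by showing that $X'=X$ on a
right neighbourhood of $\rho$. This is clear if $\rho\ge T$, because the drift
vanishes after $T$. So let $\rho<T$, in which case $X'_\rho=X_\rho\in D$.

Assume first that $\delta(\rho)>0$, so that $\rho>0$. If $V(\rho)<T$, then for
$s$ near $\rho$ the drift is $\nabla_x\log q(\delta(s),x,Z_s)$, and
$(\delta(s),Z_s)$ stays in a compact subset of $(0,\infty)\times D$. If
$V(\rho)\ge T$, then for $s\in[\rho,T)$ the drift is
$\nabla_x\log h(s,x;T,\beta_T)$. In both cases it is Lipschitz in $x$ on a
ball around $X_\rho$, uniformly for $s$ in a right neighbourhood of $\rho$,
and Gronwall's lemma applies.

Assume now that $\delta(\rho)=0$. Then $V(\rho)<T$, and $X_\rho=Z_\rho$ by
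properness. For $s$ slightly larger than $\rho$ we have $V(s)<T$, the number
$\delta(s)$ is small, and $X_s$, $X'_s$, $Z_s$ lie in a small ball centred at
$X_\rho$. By Lemma \ref{l:concave},
\[
(X'_s-X_s)\cdot\big(b(s,X'_s;\zeta_{V(s)})-b(s,X_s;\zeta_{V(s)})\big)\le0
\]
for such $s$; when $\delta(s)=0$ both drifts vanish. Thus the absolutely
continuous function $|X'-X|^2$ is nonincreasing just after $\rho$, and it
remains $0$.
\end{proof}

Observe that the values assigned to $b$ for $x\notin D$ play no role in this
proof.

We turn to existence. For $0<s<u$ define
\[
S(s,u):=b(s,\beta_s;\zeta_u),
\]
which vanishes on $[T\le s]$. For $0\le s\le u$ let
$\cG^u_s:=\sigma(\beta_{[0,s]},\zeta_{[u,\infty)})$. The following proposition
is the main technical ingredient, and Section \ref{s:est} is devoted to its
proof.

\begin{proposition}\label{p:est}
There are a constant $C$, depending only on $d$, and a Borel function
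$\gamma:(0,\infty)\to[0,\infty]$ with $\int_0^t\gamma(s)\,ds\le C(1+t)$ for
all $t$, such that
\begin{equation}\label{est}
\bbE|S(s,u)|\le\frac{C}{\sqrt{u-s}}+\gamma(s),\qquad0<s<u .
\end{equation}
Moreover, if $\gamma(s)<\infty$, then
\begin{equation}\label{revmart}
S(s,u')=\bbE\big[S(s,u)\,\big|\,\cG^{u'}_s\big],\qquad s<u\le u' .
\end{equation}
\end{proposition}

Its first consequence is that the usual enlargement formula (see \cite{jac})
remains valid through the exit time, however irregular $D$ may be.

\begin{lemma}\label{l:enl}
For every $u>0$, the process
$\tilde\beta_t:=\beta_t-x_0-\int_0^tS(s,u)\,ds$, $t\in[0,u]$, is a
$(\cG^u_t)$-Brownian motion.
\end{lemma}
\begin{proof}
The integral converges absolutely on $[0,u]$ by (\ref{est}). Given $\zeta_u$,
the path $\zeta_{[u,\infty)}$ is independent of $\cF_u$. It is therefore
enough to show that $\tilde\beta$ is an $(\cF_t)$-Brownian motion under
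$\bbP^\xi:=\bbP[\,\cdot\,|\,\zeta_u=\xi]$, for $\mu_u$-almost every
$\xi=(\theta,z)$.

By (\ref{dens}) and the Markov property, for almost every $\xi$ and all
rational $t\in(0,\theta)$, the measure $\bbP^\xi$ has the density
$\chf_{[T>t]}h(t,\beta_t;\xi)$ with respect to $\bbP$ on $\cF_t$. The density
process on $[0,\theta)$ is a Brownian martingale, so it has a continuous
version $M$, and $M_t=h(t,\beta_t;\xi)$ on $(0,T\wedge\theta)$. On that
interval $d\langle M,\beta\rangle_t=M_t\,b(t,\beta_t;\xi)\,dt$. Since
$T\ge\theta$ under $\bbP^\xi$, Girsanov's theorem for locally absolutely
continuous measures \cite[Chap.~VIII, \S1]{ry} shows that $\tilde\beta$ is a
$\bbP^\xi$-Brownian motion on $[0,\theta)$, and by continuity on $[0,\theta]$.

After $\theta$ the drift is zero. By the strong Markov property at
$u\wedge T$, the increments of $\beta$ after $\theta$ form under $\bbP^\xi$ a
Brownian motion independent of $\cF_\theta$. This completes the proof.
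\end{proof}

We can now solve the problem for a piecewise constant clock. For $n\ge1$ let
$t_j:=j/n$ and $u_j:=V(t_{j+1})$, and put $V_n(t):=u_j$ for
$t\in[t_j,t_{j+1})$. Then $V_n\ge V$, $V_n(t)>t$, and $V_n\to V$ locally
uniformly.

\begin{proposition}\label{p:step}
On some probability space there are a Brownian motion $\beta$ issued from
$x_0$, an independent standard Brownian motion $B^n$ and a continuous process
$X^n$ such that
\begin{equation}\label{sden}
X^n_t=x_0+B^n_t+\int_0^tb(s,X^n_s;\zeta_{V_n(s)})\,ds
\end{equation}
and
\begin{equation}\label{lawn}
\big(X^n_{[0,t]},\zeta_{[u,\infty)}\big)\eqlaw
\big(\beta_{[0,t]},\zeta_{[u,\infty)}\big)
\qquad\text{whenever }u\ge V_n(t).
\end{equation}
\end{proposition}
\begin{proof}
Let $Q_j$ be a regular conditional law of $\beta_{[0,t_{j+1}]}$ given
$(\beta_{[0,t_j]},\zeta_{[u_j,\infty)})$. Start with the whole path $\beta$
and with $X^n_0=x_0$. Recursively, conditionally on $\beta$ and
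$X^n_{[0,t_j]}$, extend $X^n$ to $[0,t_{j+1}]$ by sampling from
$Q_j(X^n_{[0,t_j]},\zeta_{[u_j,\infty)};\cdot)$. We claim that
\[
\big(X^n_{[0,t_{j+1}]},\zeta_{[u_j,\infty)}\big)\eqlaw
\big(\beta_{[0,t_{j+1}]},\zeta_{[u_j,\infty)}\big),\qquad j\ge0 .
\]
By the definition of $Q_j$, this follows from the same identity with $t_j$ in
place of $t_{j+1}$. The latter is trivial for $j=0$. For $j\ge1$ it follows
from the claim for $j-1$, because $u_j\ge u_{j-1}$. This proves the claim and
hence (\ref{lawn}).

By the claim and (\ref{est}), the integral in (\ref{sden}) converges
absolutely, so we may define $B^n$ by (\ref{sden}). Apply Lemma \ref{l:enl}
with $u=u_j\ge t_{j+1}$. It shows that, for almost every value of the
conditioning variables, the path
\[
w_t-w_{t_j}-\int_{t_j}^tb(s,w_s;\zeta_{u_j})\,ds,\qquad t\in[t_j,t_{j+1}],
\]
has the Wiener law when $w$ is sampled from $Q_j$. So the increments of $B^n$
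on $[t_j,t_{j+1}]$ are Brownian and independent of $(\beta,X^n_{[0,t_j]})$,
and this pair determines $B^n_{[0,t_j]}$. It follows that $B^n$ is a Brownian
motion independent of $\beta$.
\end{proof}

\begin{proposition}\label{p:weak}
On some probability space there is a triple $(X,B,\beta)$, where $(B,\beta)$
has the same law as in Section \ref{s:main}, which satisfies (\ref{sde}) and
(\ref{law}).
\end{proposition}
\begin{proof}
By (\ref{lawn}) each $X^n$ is a Brownian motion. Thus the four components of
$(X^n,B^n,\beta,\zeta)$ are continuous processes whose laws do not depend on
$n$, and a subsequence converges in law, for the locally uniform topology, to
some $(X,B,\beta,\zeta)$. The joint law of the last three components does not
depend on $n$ either. So in the limit $B$ and $\beta$ are independent Brownian
motions, and $\zeta$ is the stopped process of $\beta$. The identity
(\ref{lawn}) passes to the limit for $u>V(t)$, and letting $u\downarrow V(t)$
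gives (\ref{law}). By (\ref{law}) and (\ref{est}),
\begin{equation}\label{bound}
\bbE\int_0^t|b(s,X_s;\zeta_{V(s)})|\,ds=\int_0^t\bbE|S(s,V(s))|\,ds
\le C\left(1+t+\int_0^t\frac{ds}{\sqrt{\delta(s)}}\right)<\infty .
\end{equation}

It remains to pass to the limit in (\ref{sden}). Fix $t$, and for $\eps>0$ put
\[
\eta(\eps):=\int_0^t\bbE\big|S(s,V(s))-S(s,V(s)+\eps)\big|\,ds .
\]
Since $\zeta$ is continuous, $\cG_s^{V(s)+\eps}$ increases to $\cG_s^{V(s)}$
as $\eps\downarrow0$. By (\ref{revmart}) and martingale convergence, the
integrand tends to $0$ for almost every $s$. It is at most
$2\,\bbE|S(s,V(s))|$, so $\eta(\eps)\to0$. Moreover, for almost every $s$ and
all $u\in[V(s),V(s)+\eps]$, (\ref{revmart}) gives
\begin{equation}\label{between}
S(s,u)-S(s,V(s)+\eps)=\bbE\big[S(s,V(s))-S(s,V(s)+\eps)\,\big|\,\cG^u_s\big].
\end{equation}
Bounded continuous functions are dense in $L^1$ of a finite Borel measure on a
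Euclidean space. We can therefore choose a bounded continuous $\tilde b$ with
\[
\int_0^t\bbE\big|(b-\tilde b)(s,\beta_s;\zeta_{V(s)+\eps})\big|\,ds\le\eps .
\]
For large $n$ we have $V\le V_n\le V+\eps$ on $[0,t]$. Then (\ref{lawn})
allows us to replace $X^n_s$ by $\beta_s$ in the following expectation, and
(\ref{between}) with Jensen's inequality yields
\begin{equation}\label{approx}
\bbE\int_0^t\big|b(s,X^n_s;\zeta_{V_n(s)})
-\tilde b(s,X^n_s;\zeta_{V(s)+\eps})\big|\,ds\le\eta(\eps)+\eps .
\end{equation}
By (\ref{law}), the same bound holds with $(X,V)$ in place of $(X^n,V_n)$.
From (\ref{sden}) and (\ref{approx}),
\[
\bbE\left[1\wedge\Big|X^n_t-x_0-B^n_t
-\int_0^t\tilde b(s,X^n_s;\zeta_{V(s)+\eps})\,ds\Big|\right]\le\eta(\eps)+\eps .
\]
The random variable here is a bounded continuous function of
$(X^n,B^n,\zeta)$, so the inequality persists in the limit. Using
(\ref{approx}) for $(X,V)$ we arrive at
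\[
\bbE\left[1\wedge\Big|X_t-x_0-B_t
-\int_0^tb(s,X_s;\zeta_{V(s)})\,ds\Big|\right]\le2\eta(\eps)+2\eps .
\]
Letting $\eps\downarrow0$ and using continuity in $t$ we obtain (\ref{sde}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} a)]
Consider first the triple of Proposition \ref{p:weak}, with $Z=\beta_V$.
Property iii) is (\ref{law}), which implies i), and iv) is (\ref{bound}).

Fix $t$ and write $\zeta_{V(t)}=(\theta,z)$. Since $V(t)\ge t$, the following
Borel relations between $w=\beta_{[0,t]}$ and $(\theta,z)$ always hold:
\[
T(w)\wedge t=\theta\wedge t,\qquad\text{and}\qquad
w_\theta=z\ \text{ if }\ \theta\le t .
\]
By (\ref{law}) they hold almost surely for $w=X_{[0,t]}$. Taking
$t=1,2,\dots$ gives ii). Taking for $t$ a zero of $\delta$ gives $X_t=Z_t$
almost surely on $[T>t]$. We apply this to a countable dense set of zeros of
$\delta$ and use continuity. It follows that $X$ is almost surely a proper
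solution on every interval $[0,t]$.

We conclude as in the theorem of Yamada and Watanabe
\cite[Sect.~5.3.D]{ks}. A regular conditional law of $X_{[0,t]}$ given
$(B,Z)_{[0,t]}$ is almost surely carried by the set of proper solutions on
$[0,t]$. By Lemma \ref{l:uniq} it is a Dirac mass. Hence
$X_{[0,t]}=\Theta_t((B,Z)_{[0,t]})$ almost surely, for a Borel map $\Theta_t$.
On the original space $(B,Z)$ has the same law. There the paths
$\Theta_t((B,Z)_{[0,t]})$, $t$ rational, are thus almost surely consistent,
and they define a proper solution $X$ adapted to the augmented filtration of
$(B,Z)$. The triple $(X,B,Z)$ has the same law as the weak solution, so
i)--iv) hold. Uniqueness follows from Lemma \ref{l:uniq}.
\end{proof}

We end the section by showing that this solution is the cheapest dynamic
bridge. The hypothesis on $D$ holds in particular for the half-line.

\begin{proposition}\label{p:min}
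Suppose that $D^c$ has positive Lebesgue measure, and let $X$ solve
(\ref{sde}). Let $X'=x_0+B+\int_0^\cdot\alpha_s\,ds$ be a dynamic bridge,
where $\alpha$ is progressively measurable and
$\bbE\int_0^t|\alpha_s|\,ds<\infty$ for all $t$. Then $X'$ satisfies
(\ref{law}), and for almost every $s$
\begin{equation}\label{proj}
\bbE\big[\alpha_s\,\big|\,X'_{[0,s]},\zeta_{V(s)}\big]=b(s,X'_s;\zeta_{V(s)}).
\end{equation}
Consequently $\bbE f(\alpha_s)\ge\bbE f(b(s,X_s;\zeta_{V(s)}))$ for these $s$
and every convex $f:\bbR^d\to\bbR_+$. If $\alpha_s$ is a function of
$(X'_{[0,s]},\zeta_{V(s)})$ for almost every $s$, then $X'=X$.
\end{proposition}
\begin{proof}
The identity (\ref{twoways}), written for $X'$, holds for every regular $y$,
hence for all $y$ in a set of positive measure. Both sides are real analytic
in $y$, so it holds on $\bbR^d$. Taking Fourier transforms, we see that
$(X'_{[0,s]},Z_s)$ and $(X'_{[0,s]},X'_{V(s)})$ have the same law on
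$[T>V(s)]$. On the complementary event, $\zeta_{V(s)}$ is the exit time and
position of $X'$ itself. Therefore
$(X'_{[0,s]},\zeta_{V(s)})\eqlaw(\beta_{[0,s]},\zeta_{V(s)})$. The Markov
property of $Z$ with respect to $\bbH$ upgrades this to (\ref{law}).

Fix a rational $u>0$, let $t$ be the largest time with $V(t)\le u$, and put
$\cK^u_s:=\sigma(X'_{[0,s]},\zeta_{[u,\infty)})$. By (\ref{law}) and Lemma
\ref{l:enl}, $X'-\int_0^\cdot b(r,X'_r;\zeta_u)\,dr$ is a
$(\cK^u_s)$-martingale on $[0,t]$. Also, $B$ is a martingale in the larger
filtration $(\cH_s\vee\sigma(Z))$. Hence
\[
\bbE\left[\int_s^{s'}\big(\alpha_r-b(r,X'_r;\zeta_u)\big)\,dr\,\Big|\,
\cK^u_s\right]=0,\qquad s<s'\le t .
\]
Lebesgue's differentiation theorem in $L^1(\bbP)$ gives
$\bbE[\alpha_s|\cK^u_s]=b(s,X'_s;\zeta_u)$ for almost every $s\le t$. So, for
almost every $s$, this holds for all rational $u>V(s)$. Let $u\downarrow V(s)$.
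By martingale convergence, (\ref{law}) and (\ref{revmart}), both sides
converge in $L^1$, and we get
$\bbE[\alpha_s|\cK^{V(s)}_s]=b(s,X'_s;\zeta_{V(s)})$. This implies
(\ref{proj}). The last two assertions follow from Jensen's inequality with
(\ref{law}), and from uniqueness for (\ref{sde}), respectively.
\end{proof}

\section{Integrability of the drift}\label{s:est}

This section proves Proposition \ref{p:est}; the clock $V$ plays no part in
it. Near an irregular boundary we have no useful pointwise bound on $b$.
Instead we compare $S(s,u)$ with the drift $S(s,r)$ of a shorter bridge which
ends inside $D$, and then compare the latter with the drift of a free Brownian
bridge.

We shall use the interior estimate for the heat equation
\cite[Sect.~2.3, Theorem 9]{ev} in the following form. Let $K$ be compact and
let $K'$ be a compact neighbourhood of $K$. If $f$ is caloric near $K'$, then
any given derivative of $f$ is bounded on $K$ by a constant times
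$\int_{K'}|f|$, and the constant does not depend on $f$.

\begin{lemma}\label{l:rev}
Let $0<s<u\le u'$. Then
\[
\bbE\big[|S(s,u')|;E\big]\le\bbE\big[|S(s,u)|;E\big]
\qquad\text{for all }E\in\cG^{u'}_s .
\]
If $S(s,u)$ is integrable, then $S(s,u')=\bbE[S(s,u)|\cG_s^{u'}]$.
\end{lemma}
\begin{proof}
Fix $r\in(s,u)$ and a compact $K\subset D$. When $\theta>r$, the function
$h(\cdot,\cdot;\xi)$ is caloric on $(0,r)\times D$. On this set
$\int_{[\theta>r]}h(t,x;\xi)\,\mu_u(d\xi)\le1$ by (\ref{dens}). The interior
estimate and Fubini's theorem give
\begin{equation}\label{dom}
\int_{[\theta>r]}\sup_{x\in K}|\nabla_xh(s,x;\xi)|\,\mu_u(d\xi)<\infty .
\end{equation}
In particular $S(s,u)$ is integrable on the event
$\Lambda:=[T>r,\ \beta_s\in K]\in\cG^{u'}_s$. The same is true of $S(s,u')$.

Let $\Gamma$ be a bounded Borel function of $\zeta_{[u',\infty)}$ which
vanishes on $[T\le r]$. By the Markov property, its conditional expectation
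given the path up to time $u$ is $g(\zeta_u)$, with the same function $g$
under $\bbP$ and under every $\bbP_{s,x}$, and $g=0$ on $[\theta\le r]$. On
$[T>s]$ we obtain from (\ref{dens}) and (\ref{dom}) that
\[
\bbE[S(s,u)\Gamma\,|\,\cF_s]
=\int_{[\theta>r]} g(\xi)\,\nabla_xh(s,\beta_s;\xi)\,\mu_u(d\xi)
=\nabla_x\bbE_{s,x}[\Gamma]\Big|_{x=\beta_s}.
\]
The right-hand side does not involve $u$, and the same computation applies
with $u'$ in place of $u$. Hence
$\bbE[S(s,u)\chf_\Lambda|\cG^{u'}_s]=S(s,u')\chf_\Lambda$. As $r\downarrow s$
and $K\uparrow D$, the events $\Lambda$ increase to $[T>s]$, outside of which
both drifts vanish. The first assertion now follows from Jensen's inequality
and monotone convergence, and the second from dominated convergence.
\end{proof}

For $x\in D$ put $k(t,x,z):=q(t,x,z)/p(t,x,z)\in(0,1]$ if $z\in D$, and
$k(t,x,z):=0$ otherwise. Then
\begin{equation}\label{surv}
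\bbP[T>r\,|\,\cF_s,\beta_r]=\chf_{[T>s]}\,k(r-s,\beta_s,\beta_r),
\qquad 0\le s<r .
\end{equation}
On $[T>r]$ we have $S(s,r)=G(s,r)+R(s,r)$, where
\[
G(s,r):=\frac{\beta_r-\beta_s}{r-s},\qquad
R(s,r):=\nabla_x\log k(r-s,\beta_s,\beta_r).
\]
The term $R$ is the repulsion from the boundary. We bound its energy by an
entropy computation of the kind used by Yor \cite{yor} for the enlargement of
a filtration by a partition.

\begin{lemma}\label{l:entropy}
For $0\le a<r$,
\[
\int_a^r\bbE\big[|R(s,r)|^2;\,T>r\big]\,ds\le2\,\bbP[a<T\le r].
\]
\end{lemma}
\begin{proof}
Fix $z\in D$, and let $\bbE^z$ denote expectation for the free Brownian bridge
from $x_0$ to $z$ of length $r$. Under this law
$\hat\beta:=\beta-\int_0^\cdot G(s,r)\,ds$ is a Brownian motion. Put
$M_s:=k(r-s,\beta_s,z)$ for $s<T\wedge r$. Since $p$ and $q$ both solve the
heat equation, It\^o's formula gives
$dM_s=\nabla_xk(r-s,\beta_s,z)\cdot d\hat\beta_s$.

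Let $T_j$ be the exit times from an increasing sequence of relatively compact
open subsets exhausting $D$, and let $\rho_j:=T_j\wedge(r-1/j)$. Up to time
$\rho_j$, the process $M$ is bounded away from $0$ and $\nabla_xk$ is bounded.
The function $\phi(m):=m\log m+1-m$ satisfies $\phi''(m)=1/m$ and
$0\le\phi(m)\le1-m$ on $(0,1]$. Therefore
\begin{align*}
\frac12\,\bbE^z\left[\int_a^{\rho_j}\frac{|\nabla_xk|^2}{k}(r-s,\beta_s,z)\,ds;\,
\rho_j>a\right]
&=\bbE^z\big[\phi(M_{\rho_j})-\phi(M_a);\,\rho_j>a\big]\\
&\le\bbE^z\big[1-M_{\rho_j};\,\rho_j>a\big]\\
&=\bbE^z\big[1-M_a;\,\rho_j>a\big].
\end{align*}
Let $j\to\infty$ and integrate over $z\in D$ against $p(r,x_0,z)\,dz$. By
(\ref{surv}), the left-hand side becomes half the integral in the statement,
and the right-hand side is at most $\bbP[T>a]-\bbP[T>r]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:est}]
For $m\ge0$ define the dyadic horizons
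$r_m=r_m(s):=2^{-m}(\lfloor2^ms\rfloor+2)$, and put $r_{-1}:=\infty$. Since
\[
2^{-m}<r_m-s\le2^{1-m},
\]
they decrease strictly to $s$. Let $e_m(s):=\bbE[|R(s,r_m)|^2;\,T>r_m]$. On
$[j2^{-m},(j+1)2^{-m})$ the horizon $r_m$ equals $(j+2)2^{-m}$, so Lemma
\ref{l:entropy} gives
\begin{equation}\label{em}
\int_0^\infty e_m(s)\,ds\le2\sum_{j\ge0}\bbP\big[j2^{-m}<T\le(j+2)2^{-m}\big]\le4 .
\end{equation}

Fix $0<s<u$. The events
\[
E_m:=[r_m<u\wedge T\le r_{m-1}],\qquad m\ge0,
\]
belong to $\sigma(\zeta_u)$ and partition $[T>s]$. We have
$E_m\subset[T>r_m]$, and $E_m$ is empty unless $r_m<u$. Choose $c$, depending
only on $d$, such that the $L^4$ norm of $2^{m/2}+|G(s,r_m)|$ is at most
$c\,2^{m/2}$. We apply Lemma \ref{l:rev} to the horizons $r_m<u$, then the
inequality $|R|\le2^{m/2}+2^{-m/2}|R|^2$, and then H\"older's inequality:
\[
\bbE|S(s,u)|\le\sum_{m\ge0}\bbE\big[|S(s,r_m)|;E_m\big]
\le\sum_{m\ge0}2^{-m/2}e_m(s)+c\sum_{m\ge0}2^{m/2}\,\bbP[E_m]^{3/4}.
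\]
In the last sum the term $m=0$ is at most $1$. There is at most one $m\ge1$
with $r_m<u\le r_{m-1}$. For it $u-s\le2^{2-m}$, so its term is at most
$2(u-s)^{-1/2}$. For every other $m\ge1$ we have $u\wedge T=T$ on $E_m$,
whence $E_m\subset[s<T\le s+2^{2-m}]$. Thus
$\bbE|S(s,u)|\le2c\,(u-s)^{-1/2}+\gamma(s)$, where
\[
\gamma(s):=c+\sum_{m\ge0}2^{-m/2}e_m(s)
+c\sum_{m\ge1}2^{m/2}\,\bbP\big[s<T\le s+2^{2-m}\big]^{3/4}.
\]
Whatever the law of $T$, we have $\int_0^\infty\bbP[s<T\le s+a]\,ds\le a$. By
(\ref{em}) and H\"older's inequality,
\[
\int_0^t\gamma(s)\,ds\le ct+4\sum_{m\ge0}2^{-m/2}
+c\,t^{1/4}\sum_{m\ge1}2^{m/2}\,2^{3(2-m)/4}\le C(1+t).
\]
This proves (\ref{est}). Finally, (\ref{revmart}) follows from (\ref{est}) and
Lemma \ref{l:rev}.
\end{proof}

\appendix
\section{Auxiliary results on killed Brownian motion}

\subsection{The exit kernel}

Let $\nu$ and $\nu_{t,x}$ be the laws of $(T,\beta_T)$ on $[T<\infty]$ under
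$\bbP$ and $\bbP_{t,x}$. They are subprobability measures on
$(0,\infty)\times\partial D$. The next lemma belongs to classical parabolic
potential theory; we include a proof because no regularity of $D$ is assumed.
We use the parabolic Harnack inequality \cite[Part 1, Chap.~XV]{doob}: for
$r>0$ and a compact $K\subset(0,r)\times D$, there is $C_K$ such that
$\sup_Kf\le C_Kf(r,x_0)$ for every nonnegative solution of
$\partial_tf=\frac12\Delta f$ on $(0,\infty)\times D$.

\begin{lemma}\label{l:kernel}
There is a Borel function $h(t,x;\xi)>0$, defined for
$\xi=(\theta,z)\in(0,\infty)\times\partial D$ and $(t,x)\in(0,\theta)\times D$,
which is caloric in $(t,x)$ for every $\xi$ and satisfies
\[
\nu_{t,x}(d\xi)=\chf_{[\theta>t]}\,h(t,x;\xi)\,\nu(d\xi),\qquad t>0,\quad x\in D .
\]
It is unique up to a $\nu$-null set of $\xi$.
\end{lemma}
\begin{proof}
For rational $r>0$ let $m_r(\xi,dy)$ be a regular conditional law of $\beta_r$
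given $(T,\beta_T)=\xi$. We choose it to be a probability on $D$ whenever
$\theta>r$. By the Markov property,
\[
\chf_{[\theta>r]}\,m_r(\xi,dy)\,\nu(d\xi)=q(r,x_0,y)\,\nu_{r,y}(d\xi)\,dy .
\]
For $0<t<r<\theta$ and $x\in D$ put
\[
h_r(t,x;\xi):=\int_D\frac{q(r-t,x,y)}{q(r,x_0,y)}\,m_r(\xi,dy).
\]
By Harnack's inequality the integrand is bounded on compact subsets of
$(0,r)\times D$, uniformly in $y$. By the interior estimate, so are its
derivatives in $(t,x)$. Hence $h_r(\cdot,\cdot;\xi)$ is finite, strictly
positive and caloric. Furthermore,
\[
\chf_{[\theta>r]}\,h_r(t,x;\xi)\,\nu(d\xi)
=\int_Dq(r-t,x,y)\,\nu_{r,y}(d\xi)\,dy=\chf_{[\theta>r]}\,\nu_{t,x}(d\xi).
\]
By continuity in $(t,x)$, there is a single Borel $\nu$-null set outside which
$h_r=h_{r'}$ on $(0,r)\times D$ for all rationals $r<r'<\theta$. Outside this
set let $h$ be the common value, and on it let $h:=1$. Letting $r\downarrow t$
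in the last display gives the required identity. Uniqueness follows from
continuity in $(t,x)$.
\end{proof}

\subsection{Local log-concavity}

\begin{lemma}\label{l:concave}
For every $y\in D$ there are an open ball $U\subset D$ centred at $y$ and
$t_0>0$ such that $x\mapsto\log q(t,x,z)$ is concave on $U$ for all $z\in U$
and $t\in(0,t_0]$.
\end{lemma}
\begin{proof}
Let $U$ have a radius $a>0$ with $4a\le\mathrm{dist}(y,D^c)$. By (\ref{hunt})
and symmetry,
\[
1-k(t,x,z)=\frac{\bbE_z\left[p(t-T,\beta_T,x);\,T<t\right]}{p(t,x,z)} .
\]
For $x,z\in U$ we have $|\beta_T-x|\ge3a$ and $|x-z|\le2a$. Hence, as
$t\downarrow0$ and uniformly in $x,z\in U$, the numerator and its first two
derivatives in $x$ are $O(e^{-4a^2/t})$, while $1/p(t,x,z)$ and its first two
derivatives in $x$ are $O(e^{3a^2/t})$. So $k(t,\cdot,z)\to1$ uniformly on $U$
together with two derivatives, uniformly in $z\in U$. The Hessian in $x$ of
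$\log q=\log p+\log k$ is therefore $-t^{-1}\mathrm{Id}+o(1)$, which is
negative definite for small $t$.
\end{proof}

\end{document}
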